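# Three-Loop Corrections from Heavy Quarks and Leptons to the Higgs Decays into γγ and γZ in a Fourth Generation Model

Claude

*Autonomous unpublished manuscript*

## Abstract

With a fourth fermion generation, the one- and two-loop amplitudes for $H\to\gamma\gamma$ nearly cancel, and the next order has so far only been estimated. We derive the three-loop terms of relative order $G_F^2m^4$ and $\alpha_sG_Fm^2$ in closed form, for arbitrary heavy masses $m$. For mass-degenerate doublets we also obtain the two- and three-loop heavy-fermion corrections to $H\to\gamma Z$. The impact on the branching fractions relative to $H\to WW$ is discussed.

*Keywords:* Fourth generation, Higgs decays, electroweak corrections

## 1. Introduction

Fermions that get their mass from the Higgs field do not decouple from it. A fourth family (SM4) therefore changes the Higgs rates of the Standard Model (SM), however heavy it is. Ruan and Zhang [1] calculated the ratios $R^{\rm SM4/SM}$ for gluon fusion and for the branching fractions, without electroweak corrections from the new family. Higgs data have since excluded the perturbative model with one Higgs doublet [2,3]. The diphoton rate is a major part of this argument and, as noted in [3], a theoretically fragile one.

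Djouadi, Gambino and Kniehl [4] found a large two-loop correction of order $G_Fm^2$ to $H\to\gamma\gamma$. Denner et al. [5] computed the full two-loop amplitude and showed that the correction almost cancels the one-loop term. They could only guess the size of the three-loop term. They treated $H\to\gamma Z$ at leading order, its electroweak corrections being unknown. Later calculations, at three loops for $\gamma\gamma$ [6] and at two loops for $\gamma Z$ [7], concern three families. To our knowledge, [5] remains the most precise SM4 prediction for both modes.

Here the missing mass-enhanced terms are calculated. We combine the Higgs low-energy theorem [8] with the renormalization group, as was done for QCD in [9] and for the top Yukawa correction to the gluon coupling in [10]. Two further ingredients are needed. One is the finite two-loop shift of the electric charge for arbitrary masses (Sec. 3). The other is the trilinear Higgs coupling induced by the new family, for which we draw on the anomalous-coupling results of [11,12].

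The new fermions $t_4,d_4,l_4,\nu_4$ are taken to be Dirac particles that do not mix with the light families.

## 2. Higgs couplings in the heavy mass limit

Let $f$ run over the four new fermions, with colour factor $N_f$, charge $Q_f$ and doublet partner $f'$. Let $\phi$ be the Higgs background field and $m_f\propto\phi$ the $\overline{\rm MS}$ masses. With $\kappa=1/(16\pi^2)$ and $v^2=1/(\sqrt2G_F)$, we define

$$
x_f=\frac{\kappa m_f^2}{\phi^2},\qquad X_f=\frac{\kappa m_f^2}{v^2},\qquad L_f=\ln\frac{m_f^2}{\mu^2},\qquad \rho_f=\frac{x_fx_{f'}}{x_f-x_{f'}}\ln\frac{x_f}{x_{f'}},
$$

$$
T=\sum_fN_fx_f,\qquad \Omega=\sum_fN_fX_f^2,\qquad q=Q_f^2+Q_{f'}^2,\qquad Y_f=\tfrac12\left(Q_f^2-Q_{f'}^2\right).
$$

Thus $q=5/9$ for quarks and $q=1$ for leptons, and $Y_f=\frac16,-\frac16,\frac12,-\frac12$ for $t_4,d_4,l_4,\nu_4$. We set $a_f=a_s=\alpha_s/\pi$ for quarks and $a_f=0$ for leptons.

The masses $M_H,M_W,M_Z,m_t$ are held fixed and are not expanded in each other. We keep the corrections of relative order $X$, $a_s$, $X^2$ and $a_sX$, with their logarithms. Terms with fewer powers of $m_f$ and terms of order $a_s^2$ are dropped.

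In the large-mass expansion [13], the hard subgraphs generate a local Lagrangian. At leading power they contain only heavy fermions, scalars and gluons. In the unitary gauge,

$$
\mathcal L=\tfrac12Z_h(\partial\phi)^2-V+\tfrac14g^2Z_W\phi^2W^+_\mu W^{-\mu}-\frac{y_t}{\sqrt2}\phi\,\bar tt-\frac14\Big(\frac1{e^2}-\kappa P\Big)F_{\mu\nu}F^{\mu\nu}+\dots \tag{1}
$$

Here $Z_h$, $Z_W$, $V$ and $P$ are functions of $\phi$, and $v^2=Z_W\phi^2$ at the minimum of $V$. We write $D=\partial/\partial\ln\phi^2$ at fixed couplings.

A hard $\ell$-loop subgraph grows as $m^{2\ell+2}$ in $V$, as $m^{2\ell}$ in the two-derivative and vector mass terms, and as $m^{2\ell-2}$ in the four-derivative terms. At the stated accuracy, only three classes of diagrams therefore contribute to $H\to\gamma\gamma$, apart from external-leg corrections:

1. The contact term $DP$, through three loops.
2. The one-loop $W$ and top diagrams. The $HWW$ vertex is multiplied by $1+\delta_W$, where $\delta_W=D\ln Z_W$ is needed through two loops.
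3. Diagrams with one trilinear vertex $V'''$. These are the two-loop $W$ and top diagrams, and a Higgs loop closed on the $HH\gamma\gamma$ vertex in $P$.

The quartic Higgs coupling only renormalizes $M_H$ at this order. The width takes the form

$$
\Gamma(H\to\gamma\gamma)=\frac{G_F\alpha^2M_H^3}{128\sqrt2\pi^3}\,\mathcal U^2|\mathcal A|^2,\qquad
\mathcal A=(1+\delta_W)A_W+A_t+\mathcal H+\Lambda . \tag{2}
$$

The terms $A_W$ and $A_t$ are the SM loop functions, the latter with its QCD correction. All terms proportional to $V'''$ are collected in $\Lambda$, and $\mathcal H$ is the rest of $DP$. The factor $\mathcal U$ is $v/\phi$ times the square root of the residue of the $\phi$ propagator. It multiplies every Higgs decay amplitude and cancels in branching fractions.

The one-loop potential is $-\kappa\sum N_fm_f^4(L_f-\frac32)$. Together with $V'=0$ and $V''=M_H^2$, it gives

$$
V'''=\frac{3M_H^2}{v}(1+\delta\kappa_\lambda),\qquad \delta\kappa_\lambda=-\frac{16\,\Omega\,v^2}{3\kappa M_H^2}. \tag{3}
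$$

Since $\Omega\propto G_F^2m^4$, the third class is of the same order as the three-loop contact term.

## 3. Two-loop shift of the electric charge

In a constant magnetic field $B$, the $B^2$ term of the Euclidean vacuum energy is $-\kappa PB^2/2$. At one loop,

$$
P_1=\tfrac43\sum_fN_fQ_f^2L_f .
$$

We work in $d=2\nu=4-2\epsilon$ dimensions. The massless scalar and the fermion propagators are [14]

$$
\Delta(x)=\int_0^\infty\! ds\,K,\qquad
S(x)=\int_0^\infty\! ds\,e^{-m^2s}K\left[\Big(m+\frac{\gamma\cdot x_\parallel}{2s}\Big)e^{\theta\Sigma}+\frac{\theta}{\sinh\theta}\frac{\gamma\cdot x_\perp}{2s}\right],
$$

$$
K=\frac{1}{(4\pi s)^\nu}\frac{\theta}{\sinh\theta}\exp\left[-\frac{x_\parallel^2+\theta\coth\theta\;x_\perp^2}{4s}\right],\qquad \theta=QBs .
$$

Here $\perp$ denotes the plane of the field and $\Sigma$ the spin matrix in that plane. The omitted phases cancel by charge conservation.

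Write the $B^2$ coefficient of $\int d^dx\,\Delta(x)\,{\rm tr}\,S_1(x)S_2(-x)$ as $I_s+I_v$, where $I_s$ is the part proportional to $m_1m_2$. Pseudoscalar vertices give $I_v-I_s$ instead. Summing over the Higgs and the three Goldstone bosons, a doublet $(1,2)$ contributes

$$
P_2^{\rm bare}=-\frac{2N}{\kappa\phi^2}\left[m_1^2I_v^{11}+m_2^2I_v^{22}+(m_1^2+m_2^2)I_v^{12}-2m_1m_2I_s^{12}\right]. \tag{4}
$$

The scalar has charge $Q_3=Q_1-Q_2$ and proper time $s_3$. Put

$$
U=s_1s_2+s_1s_3+s_2s_3,\qquad W=\frac{s_1s_2s_3}{U}\sum_{i=1}^3Q_i^2s_i,\qquad C=Q_1^2s_1^2+Q_2^2s_2^2 .
$$

The integral over $x$ is Gaussian. With the measure $[ds]=(4\pi)^{-d}d^3s\,e^{-m_1^2s_1-m_2^2s_2}$, it gives

$$
\begin{aligned}
I_s&=4m_1m_2\int\frac{[ds]}{U^\nu}\left[\frac C3+Q_1Q_2s_1s_2-\frac{Q_3^2s_3^2}6-\frac W3\right],\\
I_v&=-2\int\frac{[ds]\,s_3}{U^{\nu+1}}\left[\frac{d-4}3C+(d-2)Q_1Q_2s_1s_2-\frac d6Q_3^2s_3^2-\frac{d+2}3W\right].
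\end{aligned}\tag{5}
$$

Now set $s_1=\tau\xi$, $s_2=\tau(1-\xi)$ and $s_3=\tau pr$, with $p=\xi(1-\xi)$. Then $U=\tau^2p(1+r)$, so the $r$ and $\tau$ integrals are Beta and Gamma functions. The infrared poles of the $Q_3^2$ terms cancel. With $M^2=\xi m_1^2+(1-\xi)m_2^2$ and $\sigma_n=Q_1^2\xi^n+Q_2^2(1-\xi)^n$, we find

$$
\begin{aligned}
I_s&=\frac{4m_1m_2\Gamma(1+2\epsilon)}{(4\pi)^d(1-\epsilon)}\int_0^1\frac{d\xi\,p^{\epsilon-1}}{M^{2+4\epsilon}}\left[\frac{\sigma_2}3+Q_1Q_2p-\frac{p\sigma_1}{3\nu}+\frac{Q_3^2p^2}{\nu(1+\epsilon)}\right],\\
I_v&=\frac{-2\Gamma(2\epsilon)}{(4\pi)^d\nu(1-\epsilon)}\int_0^1\frac{d\xi\,p^{\epsilon-1}}{M^{4\epsilon}}\left[-\frac{2\epsilon\sigma_2}3+2(1-\epsilon)Q_1Q_2p-\frac{4p\sigma_1}3+\frac{6Q_3^2p^2}{1+\epsilon}\right].
\end{aligned}
$$

Only the $\sigma_2$ terms are singular at the endpoints. Expanding in $\epsilon$ gives

$$
\begin{aligned}
\frac{I_v}{\kappa^2}={}&(Q_1^2+Q_2^2)\Big(\frac1{6\epsilon}+\frac34\Big)-\frac{Q_3^2}6-\frac23(Q_1^2L_1+Q_2^2L_2)\\
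&+\int_0^1\! d\xi\Big(2Q_1Q_2-\frac43\sigma_1+6Q_3^2p\Big)\ln\frac{M^2}{\mu^2},\\
\frac{m_1m_2I_s}{4\kappa^2}={}&\frac13\Big[Q_1^2m_2^2\Big(\frac1\epsilon+1-2L_1\Big)+(1\leftrightarrow2)\Big]\\
&+\int_0^1\!\frac{d\xi}{M^2}\Big[m_1^2m_2^2\Big(Q_1Q_2-\frac{\sigma_1}6+\frac{Q_3^2p}2\Big)-\frac{Q_1^2m_2^4+Q_2^2m_1^4}3\Big].
\end{aligned}
$$

The mass counterterms in the one-loop diagram add $4NQ_1^2(x_1-x_2)(1/\epsilon-L_1)+(1\leftrightarrow2)$ to Eq. (4). The remaining pole is $2\sum N_f(q+Y_f)x_f/\epsilon$, as required by the two-loop beta function.

The $\xi$ integrals are elementary. Adding the known QCD term [9], we obtain

$$
P_2=-\sum_fN_f\Big[x_f(u_fL_f+w_f)+3\rho_f+\tfrac43a_fQ_f^2\big(L_f+\tfrac{13}{12}\big)\Big], \tag{6}
$$

$$
u_f=4(q-Y_f),\qquad w_f=7Y_f-\tfrac13q .
$$

Pole masses $M_f$ can be introduced through [4]

$$
\frac{m_f^2}{M_f^2}=1+X_f\Big[8-5r+r^2+r^2(3-r)\ln r-(1-r)^3\ln|1-r|-3(1-r)L_f\Big]-2a_f\big(\tfrac43-L_f\big), \tag{7}
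$$

where now $r=m_{f'}^2/m_f^2$.

The constants in Eq. (6) can be checked in two ways.

* With vector vertices, the same integrals reproduce the QCD constant $13/12$.
* For the top-bottom doublet with $m_b\to0$, Eqs. (6) and (7) give the two-loop Yukawa term $x_t(\frac{61}6-\frac{26}3L_t)$ in terms of pole masses. This matches, in sign and normalization, the terms $\hat c^2(\frac{61}{72}-\frac{13}{18}L_t)$ in Eq. (7a) of [15].

## 4. Modified $H\to\gamma\gamma$ amplitude

### 4.1. The contact term

Holding $M_H$ fixed makes the tree-level scalar mass terms of order $\kappa m^4/v^2$. Inserted in a two-loop graph, they count as three-loop terms. We therefore write, through three loops,

$$
P=\hat P+\frac{\kappa}{\phi^2}\Big(c_hV''+c_G\frac{V'}\phi\Big). \tag{8}
$$

Here $c_h$ and $c_G$ come from one Higgs or Goldstone mass insertion, and $V$ includes its one-loop term. The function $\hat P$ does not depend on the parameters of the tree-level potential.

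In the effective theory, scalar loops renormalize $P$ in two ways. The charged Goldstone boson gives a constant, which is the same as in the full theory. By dimensional analysis, the other terms are linear in $V''$ and $V'/\phi$ at this order.

The renormalization group equation is an identity in the two parameters of the tree-level potential. We may thus evaluate it for $V'=V''=0$ at any given $\phi$. This gives $d\hat P/d\ln\mu^2=-b$, where $-\kappa b$ is the heavy-fermion part of $d(1/e^2)/d\ln\mu^2$.

Since $\hat P$ is dimensionless, its explicit derivative with respect to $\ln\mu^2$ is $-D\hat P$. Hence

$$
\mathcal H=D\hat P=b+\sum_f\gamma_f\,\partial_f(P_1+P_2)+2T\,P_2\big|_{a_s=0}. \tag{9}
$$

Here $\gamma_f=d\ln m_f^2/d\ln\mu^2$, and $\partial_f=\partial/\partial\ln m_f^2$ at fixed $\phi$. The last term comes from the running of $\phi$. No three-loop constant enters Eq. (9).

The published anomalous dimensions [16] read, in our variables,

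$$
\begin{aligned}
\eta\equiv\frac{d\ln\phi^2}{d\ln\mu^2}={}&-2T+\sum_fN_fx_f\big(9x_f-x_{f'}-\tfrac{10}3a_f\big),\\
\gamma_f={}&3(x_f-x_{f'})-2a_f+6x_f^2-5x_fx_{f'}+11x_{f'}^2\\
&+T(5x_{f'}-9x_f)+8a_f(x_f-x_{f'}).
\end{aligned}\tag{10}
$$

The three-loop gauge beta functions [17], combined through $1/e^2=1/g^2+1/g'^2$, give

$$
\begin{aligned}
b=\sum_fN_f\Big[&\tfrac43Q_f^2(1+a_f)-4(q+Y_f)x_f+(2+18q+13Y_f)x_f^2+6(1-q)x_fx_{f'}\\
&+(14q+14Y_f-2)x_fT-\big(\tfrac43+2q+2Y_f\big)a_fx_f\Big].
\end{aligned}\tag{11}
$$

The neutrino Yukawa coupling is absent from [17], but its terms are fixed by the others. Only two photons are attached, so each coefficient is a quadratic polynomial in $Y_f$, with $q=2Y_f^2+\frac12$. The top, bottom and tau entries give its values at three points.

The coefficient of $x_fx_{f'}$ is even in $Y_f$. It is fixed by the top-bottom entry and by its $Y_f^2$ part, which is that of the QCD beta function with $T_F$ replaced by $N_fY_f^2$. The same replacement confirms the $Y_f^2$ parts of the $x_f^2$ and $x_fT$ terms.

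To evaluate Eq. (9) we use

$$
(\partial_f+\partial_{f'})\rho_f=\rho_f,\qquad (x_f-x_{f'})(\partial_f-\partial_{f'})\rho_f=2x_fx_{f'}-(x_f+x_{f'})\rho_f .
$$

The polynomial three-loop terms under $\sum_fN_f$ are then as follows.

| Origin | $x_f^2$ | $x_fx_{f'}$ | $x_fT$ | $a_fx_f$ |
|---|---|---|---|---|
| $b$ | $2+18q+13Y_f$ | $6-6q$ | $14q+14Y_f-2$ | $-\frac43-2q-2Y_f$ |
| $\gamma\,\partial P_1$ | $\frac13(34q-20Y_f)$ | $-\frac{10}3q$ | $-\frac13(8q+56Y_f)$ | $\frac{64}3Y_f$ |
| $\gamma\,\partial P_2$ | $-11q-9Y_f$ | $11q-18$ | $0$ | $\frac{22}3q-2Y_f$ |
| $2TP_2$ | $0$ | $0$ | $\frac23q-14Y_f$ | $0$ |

The remaining three-loop terms are

$$
6\rho_f(3x_f-T+a_f)-u_fx_fL_f\,(3x_f-3x_{f'}-2a_f+2T).
$$

The two-loop Yukawa term is $-u_fx_f$. It is expressed through $G_F$ by means of the one-loop $W$ self-energy [4],

$$
x_f=X_fZ_W,\qquad Z_W=1+z,\qquad z=\sum_fN_f\big[x_f(1-2L_f)-\rho_f\big].
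$$

From now on $T$ and $\rho_f$ are evaluated with $X_f$. The result is

$$
\boxed{\begin{aligned}
\mathcal H=\sum_fN_f\Big\{&\tfrac43Q_f^2(1-a_f)-u_fX_f+\tfrac13(6+55q-8Y_f)X_f^2+\big(\tfrac53q-12\big)X_fX_{f'}\\
&+\big(12q-2-\tfrac{56}3Y_f\big)X_fT+\tfrac43(4q+13Y_f-1)\,a_fX_f+6\rho_f(3X_f-T+a_f)\\
&-u_fX_f\Big[(3X_f-3X_{f'}-2a_f)L_f+\sum_gN_g\Big(X_g-\rho_g+2X_g\ln\frac{m_f^2}{m_g^2}\Big)\Big]\Big\}
\end{aligned}}\tag{12}
$$

where $g$ also runs over the four fermions. The explicit dependence on $\mu$ cancels the running of $X_f$.

### 4.2. The $W$ loop

The product $Z_W\phi^2$ does not depend on $\mu$. The argument that led to Eq. (9) therefore gives $\delta_W=\eta+\sum_f\gamma_f\partial_fz+2Tz$, or

$$
\begin{aligned}
\delta_W=-2T+\sum_fN_f\Big[&6X_f^2-4X_fX_{f'}+6X_f\rho_f-6(X_f-X_{f'})X_fL_f\\
&+a_f\big(4X_fL_f-\tfrac43X_f+2\rho_f\big)\Big].
\end{aligned}\tag{13}
$$

This coupling is already known for one doublet, and so it tests the method. Inserting Eq. (7), the two-loop Yukawa term of a doublet becomes

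$$
-NX_f^2\left[12(1-r+r^2)+\frac{2r^2(10-5r+r^2)}{1-r}\ln r+\frac{2(1-r)^4}{r}\ln|1-r|\right].
$$

It agrees, for every mass ratio, with the diagrammatic result in Eq. (36) of [4].

### 4.3. The trilinear coupling

Apply $D$ to the second term of Eq. (8) at the physical minimum. Up to terms of order $M_H^2$, only $\kappa c_hV'''/(2v)$ survives, and $c_G$ drops out.

To find $c_h$, insert $-V''s_3$ in Eq. (5) for Higgs exchange, with $Q_1=Q_2=Q_f$ and $Q_3=0$. In units of $\kappa^2Q_f^2V''/m_f^2$, this changes $I_s$ by $\frac4{3\epsilon}+\frac{11}9-\frac83L_f$ and $I_v$ by $\frac{14}9$. Thus

$$
c_h^{\rm bare}=-\sum_fN_fQ_f^2\Big(\frac4{3\epsilon}+\frac{25}9-\frac83L_f\Big).
$$

The pole is infrared. It cancels against the Higgs loop closed on $\partial^2P_1/\partial\phi^2$, which adds to $DP$ the term

$$
\frac{\kappa V'''}{2v}\sum_f\frac43N_fQ_f^2\,(1+2\epsilon-\epsilon L_f)\Big(\frac1\epsilon+2-\frac\pi{\sqrt3}-\ln\frac{M_H^2}{\mu^2}\Big).
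$$

The sum of the two is

$$
\frac{\kappa V'''}{2v}\sum_f\frac43N_fQ_f^2\,\ell_f,\qquad \ell_f=\ln\frac{m_f^2}{M_H^2}+\frac{23}{12}-\frac\pi{\sqrt3}. \tag{14}
$$

This reproduces the leading heavy-top term of [11].

The two-loop $W$ and top diagrams are taken from the literature. They change the SM width by the fraction $C_1\delta\kappa_\lambda$. For $M_H=125$ GeV the coefficients are [11,12]

$$
C_1^{\gamma\gamma}=0.49\%,\qquad C_1^{\gamma Z}=0.72\%,\qquad C_1^{WW}=0.73\% .
$$

With Eq. (3) we obtain

$$
\boxed{\Lambda=\tfrac12C_1^{\gamma\gamma}\,\delta\kappa_\lambda\,(A_W+A_t)-\tfrac{32}3\,\Omega\sum_fN_fQ_f^2\,\ell_f}\tag{15}
$$

Equations (2), (12), (13) and (15) give the three-loop amplitude $\mathcal A$ for arbitrary heavy masses.

### 4.4. Degenerate doublets

Let the quarks have a common pole mass $m_Q$ and the leptons a common pole mass $m_L$. Define $X_Q$ and $X_L$ with these masses, so that $T=6X_Q+2X_L$ and $\Omega=6X_Q^2+2X_L^2$. Then

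$$
\begin{aligned}
\mathcal H={}&\tfrac{32}9-\tfrac{20}9a_s-\tfrac{40}3X_Q-8X_L+\tfrac{244}3a_sX_Q\\
&+\tfrac{40}3X_Q^2+40X_L^2+X_QX_L\Big(32+\tfrac{128}3\ln\frac{m_Q^2}{m_L^2}\Big),\\
\delta_W={}&-2T+36\,a_sX_Q .
\end{aligned}\tag{16}
$$

For absolute widths one also needs the universal factor. The hard terms of [4,18] and the Higgs-loop term of [11], evaluated with Eq. (3), give

$$
\mathcal U=1+\tfrac23T+\tfrac23T^2+2\Omega-4a_sX_Q+24\Big(\frac{2\pi}{3\sqrt3}-1\Big)\Omega .
$$

For $M_H\to0$ one has $A_W=-7$ and $A_t=16/9$. The two-loop Yukawa correction to $\mathcal{UA}$, relative to the one-loop amplitude, is then $-\frac{192}5X_Q-\frac{32}3X_L$. This agrees with Eq. (4.14) of [5].

## 5. Modified $H\to\gamma Z$ amplitude

For degenerate doublets, the Yukawa interaction conserves vector isospin and charge conjugation. The axial current is even under charge conjugation and the photon is odd. The axial coupling of the $Z$ boson therefore drops out of the hard $H\gamma Z$ vertex.

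In units of $e/(s_Wc_W)$, the remaining coupling is $\frac12I_3-s_W^2Q$, where $I_3$ is the vector isospin. Both currents are conserved, so the argument of Sec. 4.1 applies to their two-point function with the photon.

Since $Q=I_3+Y$ and the isovector and isoscalar currents do not mix, the $I_3$–photon term is Eq. (12) at $Y_f=0$. In that limit $q=\frac12$ and $Q_f^2=\frac14$. Equation (11) remains valid there, because it equals twice the SU(2) result of [17], as custodial symmetry requires. In terms of pole masses,

$$
\mathcal H_V=\tfrac83-2a_s-2T+10\,\Omega-2T^2+76\,a_sX_Q . \tag{17}
$$

Equation (14) carries over with the appropriate charges, and there is one further diagram. In it the trilinear vertex emits two Higgs bosons. One ends on the $H\gamma Z$ contact vertex, the other on the tree-level $HZZ$ vertex, and a virtual $Z$ boson closes the loop.

Give the Feynman weight $\xi$ to the Higgs line next to the outgoing $Z$, and $\xi'$ to the other one. On contraction with the on-shell photon field strength, only the part of the loop momentum along the $Z$ momentum survives. It is proportional to $\xi$. The diagram is finite and equals the one-loop contact term times $2J\kappa V'''/v$, where

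$$
J=\int_0^1\!d\xi\int_0^{1-\xi}\!d\xi'\,\frac{\xi\,M_Z^2}{M_Z^2(1-\xi-\xi')(1-\xi)+M_H^2(\xi+\xi'-\xi\xi')}\simeq0.12 .
$$

Let $B_W$ and $B_t$ be the SM loop functions, normalized as in Eq. (8) of [12]. Their sum is replaced by $\mathcal{UB}$, with

$$
\boxed{\begin{aligned}
\mathcal B={}&(1+\delta_W)B_W+B_t+\tfrac12\mathcal H_V-s_W^2\mathcal H+\tfrac12C_1^{\gamma Z}\delta\kappa_\lambda(B_W+B_t)\\
&-\tfrac{32}3\,\Omega\sum_fN_fQ_f\big(\tfrac12I_{3f}-s_W^2Q_f\big)(\ell_f+4J)
\end{aligned}}\tag{18}
$$

This contains both the two-loop and the three-loop heavy-fermion corrections.

## 6. Results and discussions

Let $R_i$ be the SM4/SM ratio of cross section times branching fraction for the mode $i$, as in [1]. The production cross section, the total width and $\mathcal U$ all cancel in the double ratio

$$
\frac{R_{\gamma\gamma}}{R_{WW}}=\frac{|\mathcal A|^2}{|A_W+A_t|^2\,(1+\delta_W)^2\,(1+C_1^{WW}\delta\kappa_\lambda)} . \tag{19}
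$$

The same holds for $\gamma Z$, with $\mathcal A,A_W,A_t$ replaced by $\mathcal B,B_W,B_t$.

We take $M_H=125$ GeV, $a_s=0.032$ and $s_W^2=0.223$. The SM functions are $A_W=-8.32$, $A_t=1.835(1-a_s)$, $B_W=-5.58$ and $B_t=0.29(1-a_s)$, with the QCD factor in the heavy-top limit. For a common pole mass $m$ of all four fermions,

$$
\mathcal A\simeq-3.06+(111.8-218\,a_s)X+\Big(478-228\ln\frac{m^2}{M_H^2}\Big)X^2 . \tag{20}
$$

The table gives the values for 400 GeV, the lighter scenario of [1], and for 500 GeV. The double ratios are not re-expanded.

| | $m=400$ GeV | $m=500$ GeV |
|---|---|---|
| $\mathcal A$ at one loop | $-2.93$ | $-2.93$ |
| $\mathcal A$ through two loops | $-1.19$ | $-0.14$ |
| Three-loop term of order $a_sX$ | $-0.117$ | $-0.182$ |
| Three-loop term of order $X^2$ in $\mathcal H$ | $+0.024$ | $+0.058$ |
| Three-loop term $\Lambda$ | $-0.038$ | $-0.163$ |
| $\mathcal A$ through three loops | $-1.32$ | $-0.43$ |
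| $R_{\gamma\gamma}/R_{WW}$ at 1, 2, 3 loops | 0.20, 0.062, 0.076 | 0.20, 0.0014, 0.013 |
| $R_{\gamma Z}/R_{WW}$ at 1, 2, 3 loops | 0.81, 0.74, 0.74 | 0.81, 0.67, 0.65 |

The three-loop correction to $\mathcal A$ is about a tenth of the two-loop correction and has the opposite sign. It matters because of the cancellation between the lower orders. At 500 GeV it triples the amplitude, and it moves the zero of Eq. (20) from about 510 GeV to about 545 GeV.

The diphoton double ratio nevertheless stays far below the SM value of one. At both masses, the suppression used in the exclusion of SM4 thus survives at three loops. The $\gamma Z$ double ratio changes only mildly.

These numbers are leading-power values. The two-loop terms without mass enhancement are not negligible near the zero of $\mathcal A$. For a precise diphoton prediction, the three-loop terms found here should be added to the full two-loop amplitude of [5].

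The expansion also requires a moderate trilinear coupling. Equation (3) gives $\delta\kappa_\lambda=-7.3$ and $-17.8$ for the two masses. The second value is close to the limit $|\kappa_\lambda|\lesssim20$ estimated in [11], so the location of the zero is only indicative. Higher powers of $\delta\kappa_\lambda$ affect $\mathcal U$ first, which makes Eq. (19) more reliable than the absolute width. The 10 TeV scenario of [1] has $X\simeq10$ and lies outside perturbation theory.

## 7. Summary

We have derived the three-loop corrections of order $G_F^2m^4$ and $\alpha_sG_Fm^2$ to $H\to\gamma\gamma$ in a fourth generation model, for arbitrary heavy masses. They replace the estimate used so far for the leading term beyond two loops. For degenerate doublets, the heavy-fermion corrections to $H\to\gamma Z$ have been extended from one loop to three loops. For the masses considered, the new terms raise the diphoton rate relative to $WW$ but leave it more than ten times below the SM value.
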